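\documentclass[12pt,twoside,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Pro}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\hyp}{\operatorname{H}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Embedding of hyperbolic spaces in the product of trees
by Lipschitz functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Buyalo and Schroeder that $\hyp^n$,
$n\ge2$, embeds quasi-isometrically in a product of $n$ simplicial trees.
Each tree is formed by the components of the superlevel sets of one explicit
Lipschitz function. We also give a short proof of their theorem that $\hyp^2$
does not embed quasi-isometrically in the product of a tree and a Euclidean
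space.
\end{abstract}

\section{Introduction}

A map $f$ between metric spaces is called $(l,a)$-quasi-isometric, where
$l\ge1$ and $a\ge0$, if
$$\frac1l\dist(z,z')-a\le\dist(f(z),f(z'))\le l\dist(z,z')+a$$
for all $z,z'$. It is a quasi-isometric embedding if this holds for some $l$
and $a$. Products carry the $\ell^2$-metric, $\hyp^n$ stands for real
hyperbolic $n$-space, and $T$ stands for the homogeneous simplicial tree with
edges of length 1 and countably infinite valence. Our purpose is to give a
simple proof of the main result of Buyalo and Schroeder \cite{BS1}.

\begin{Thm}\label{Thm:main1}
The space $\hyp^n$ embeds quasi-isometrically in $T^n$ for every $n\ge2$.
\end{Thm}

\begin{Rem}
The proof in \cite{BS1} builds the trees out of colored families of cubes of
all sizes. It rests on a \emph{separation property}: a small cube lies either
well inside or well outside each larger cube of the same color. This property
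has to be arranged for all colors and scales, and the Lipschitz estimate is
then deduced from it by a case analysis of paths in the trees. Coverings with
a property of this kind also underlie the more general embedding theorems of
\cite{Bu,LS,BDS}, see also \cite[Chapter~12]{BS3}, and the coarse embeddings of
\cite{Dr,Ka}. Those theorems apply to many more spaces, and \cite{BDS} achieves
binary trees, which we do not attempt.

The proof below needs no separation property. Any Lipschitz function defines
a large scale Lipschitz map to a tree, so it is enough to write down $n$
suitable functions. Their Lipschitz estimate is the sum of a geometric series,
and the lower bound for the embedding follows from one connectedness argument,
with no cases to distinguish.
\end{Rem}

\begin{Rem}
We keep from \cite{BS1} the horospherical coordinates, the diagonally shifted
grids and the pigeonhole argument over colors. Such grids are also familiar in
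harmonic analysis, see \cite{Co}. The tree of superlevel sets of a function is
the classical merge tree, see e.g.\ \cite{Pe}, and \cite{Ke} for a related
construction in coarse geometry. Summing a bump function over all scales is the
device behind Takagi's function \cite{Ta} and Assouad's embedding \cite{As},
and Lipschitz bump functions supported on nested coverings are used to define
maps to trees in \cite{LS}. To our knowledge, what is new here is the use of
merge trees of such sums in place of separated coverings.
\end{Rem}

The second result of \cite{BS1} says that for $n=2$ neither tree can be traded
for a Euclidean space. By a metric tree we mean any $\R$-tree, so simplicial
trees are included.

\begin{Thm}\label{Thm:main2}
If $Y$ is a metric tree and $m\ge0$, then $\hyp^2$ does not embed
quasi-isometrically in $Y\times\R^m$.
\end{Thm}

This was extended to all dimensions in \cite{BS2} by means of the hyperbolic
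dimension. In sect.~\ref{sect:nonemb} we give a short direct proof of
Theorem~\ref{Thm:main2}. No result from the papers cited above is used in
either of our proofs.

\section{Proof of Theorem~\ref{Thm:main1}}

We embed $\hyp^{n+1}$ in $T^{n+1}$ for $n\ge1$. Put $p=n+2$, and let $X$ be
$\R\times\R^n$ with the Riemannian metric
$$dt^2+p^{2t}|dx|^2 .$$
The substitution $y=p^{-t}/\ln p$ turns $X$ into the upper half-space model of
$\hyp^{n+1}$ with all distances divided by $\ln p$. So it suffices to
embed $X$.

\subsection{Idea of the embedding}

Take $n=1$, so that $p=3$, and let $\phi_0,\phi_1$ be the distance functions
to $\Z$ and $\Z+\frac12$. We let a function $h_c$, $c=0,1$, grow along each
vertical line $\R\times\{x\}$ with slope $\phi_c(3^kx)$ for $k<t<k+1$. Since
$\phi_0+\phi_1=\frac12$, one of the two functions gains much height along any
long vertical segment. On the other hand, multiplication by 3 maps each of the
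sets $\Z$, $\Z+\frac12$ into itself, so once the slope vanishes, it vanishes
forever. The graph of $h_c$ is therefore a landscape cut by flat valleys. To
travel far from a given point, one must cross a valley or decrease $t$, and
for one of the two functions this costs much height. The tree of $h_c$ records
the loss.

\subsection{Construction of a tree from a function}

\begin{Lem}\label{Lem:tree}
For every $L$-Lipschitz function $h:X\to\R$ there is a map $g:X\to T$ such that
for all $z,z'\in X$ the distance $D=\dist(g(z),g(z'))$ has the following
properties:
\begin{itemize}
\item[(a)] $D\le L\dist(z,z')+2$;
\item[(b)] $z$ and $z'$ lie in a connected set on which $h>h(z)-D-1$.
\end{itemize}
\end{Lem}

\begin{proof}
Consider the graph whose vertices are the pairs $(j,U)$, where $j\in\Z$ is the
\emph{level} and $U$ is a connected component of the open set $\{h>j\}$. Each
vertex $(j,U)$ is joined by an edge to its \emph{parent}, the unique vertex
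$(j-1,U')$ with $U\subset U'$. There is no circuit, since a vertex of maximal
level on it would have two parents.

For $b\in\R$ let $j(b)$ be the integer with $b-1\le j(b)<b$, and let $g(z)$ be
the vertex of level $j(h(z))$ whose set contains $z$. Every vertex whose set
contains $z$ is reached from $g(z)$ by repeatedly passing to the parent.

On the geodesic segment $zz'$ we have
$$h\ge b:=\tfrac12\bigl(h(z)+h(z')-L\dist(z,z')\bigr),$$
so the segment lies in the set of a single vertex of level $j(b)$. This vertex
is reached from $g(z)$ in at most $h(z)-b+1$ steps, and from $g(z')$ in at most
$h(z')-b+1$ steps. Adding these numbers gives (a), and shows that the graph is
connected. It is thus a tree. It has countably many vertices, so we may regard
it as a subtree of $T$.

On the path from $g(z)$ to $g(z')$ all levels are at least $h(z)-1-D$, and the
sets of adjacent vertices are nested. The union of the sets along this path is
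therefore as required in (b).
\end{proof}

\subsection{Construction of colored functions}

For a \emph{color} $c\in\{0,\dots,n\}$ let $G_c$ be the set of points of $\R^n$
with at least one coordinate in $\Z+\frac{c}{n+1}$. This grid cuts $\R^n$ into
unit cubes. The function $\phi_c(x)=\dist(x,G_c)$ is 1-Lipschitz and takes
values in $[0,\frac12]$. We have
\begin{equation}\label{eq:grid}
pG_c\subset G_c
\qquad\text{and}\qquad
\sum_c\phi_c\ge\frac1{2(n+1)}.
\end{equation}
The inclusion holds because $p\,\frac{c}{n+1}=c+\frac{c}{n+1}$. The inequality
holds because each coordinate of a point is at distance less than
$\frac1{2(n+1)}$ from at most one of the sets $\Z+\frac{c}{n+1}$, and there are
$n+1$ colors but only $n$ coordinates.

Define $h_c:X\to\R$ by
$$h_c(t,x)=t\,\phi_c(0)+\int_{-\infty}^t
  \bigl(\phi_c(p^{\lfloor s\rfloor}x)-\phi_c(0)\bigr)\,ds .$$
The integrand is at most $p^s|x|$ in absolute value, so the integral converges;
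this is the only purpose of the terms $\phi_c(0)$. Since $\ln p>1$, the
definition gives
\begin{align}
h_c(t,x)-h_c(t',x)&=\int_{t'}^t\phi_c(p^{\lfloor s\rfloor}x)\,ds,
  \label{eq:vert}\\
|h_c(t,x)-h_c(t,y)|&\le\int_{-\infty}^tp^s|x-y|\,ds\le p^t|x-y|.
  \label{eq:hor}
\end{align}
Hence along a smooth curve $h_c$ changes at a rate of at most
$|\dot t|+p^t|\dot x|$, which is at most twice the speed of the curve. Thus
$h_c$ is 2-Lipschitz on $X$.

\begin{Lem}\label{Lem:box}
Let $k\in\Z$, let $Q$ be a closed cube of the grid $p^{-k}G_c$, and let
$x\in Q$. Then $h_c\le h_c(k,x)+\sqrt n$ on the boundary of the box
$[k,\infty)\times Q$.
\end{Lem}

\begin{proof}
A boundary point $(s,y)$ has $s=k$ or $y\in\partial Q$. If $y\in\partial Q$,
then $p^ky\in G_c$, so $p^jy\in G_c$ for all integers $j\ge k$ by
\eqref{eq:grid}. By \eqref{eq:vert}, every boundary point therefore satisfies
$h_c(s,y)=h_c(k,y)$. Now apply \eqref{eq:hor} with $|x-y|\le p^{-k}\sqrt n$.
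\end{proof}

\subsection{Definition of the embedding $f:X\to T^{n+1}$}

Let $f_c:X\to T$ be the map which Lemma~\ref{Lem:tree} assigns to $h_c$, and
put $f=(f_0,\dots,f_n)$. It remains to prove the following.

\begin{Pro}
The map $f$ is a quasi-isometric embedding.
\end{Pro}

\begin{proof}
The upper bound is Lemma~\ref{Lem:tree}(a). For the lower bound, take
$z=(t,x)$ and $z'=(t',x')$ with $t\ge t'$, and put
$$D=\dist(f(z),f(z')),\qquad M=D+1+\sqrt n,\qquad
  k=\lfloor t-2(n+1)^2M\rfloor .$$
By \eqref{eq:vert} and \eqref{eq:grid},
$$\sum_c\bigl(h_c(z)-h_c(k,x)\bigr)\ge\frac{t-k}{2(n+1)}\ge(n+1)M,$$
so $h_c(z)\ge h_c(k,x)+M$ for some color $c$. By Lemma~\ref{Lem:tree}(b), the
points $z$ and $z'$ lie in a connected set on which
$$h_c>h_c(z)-D-1\ge h_c(k,x)+\sqrt n .$$
Let $Q$ be a closed cube of the grid $p^{-k}G_c$ containing $x$. Our connected
set meets the box $[k,\infty)\times Q$ at $z$, and it misses the boundary of
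the box by Lemma~\ref{Lem:box}. Hence $z'$ lies in the box too, that is,
$t'\ge k$ and $x'\in Q$. Going from $z$ to $z'$ through $(k,x)$ and $(k,x')$,
we obtain
$$\dist(z,z')\le2(t-k)+\sqrt n\le4(n+1)^2(D+1+\sqrt n)+2+\sqrt n .\qedhere$$
\end{proof}

\section{Proof of Theorem~\ref{Thm:main2}}\label{sect:nonemb}

Like \cite{BS1}, we prove a quantitative statement, of which
Theorem~\ref{Thm:main2} is an immediate consequence. Circles in $\hyp^2$ are
taken with the distance of $\hyp^2$.

\begin{Thm}\label{Thm:circle}
For all $l\ge1$, $a\ge0$ and $m\ge0$ there is $r_0$ such that a circle of
radius $r\ge r_0$ in $\hyp^2$ has no $(l,a)$-quasi-isometric map to
$Y\times\R^m$, whatever the metric tree $Y$.
\end{Thm}

The plan is that of \cite{BS1}: find many well separated points of the circle
whose images lie over one segment of $Y$, and contradict a Euclidean packing
bound. There the points come from a study of arcs with bounded winding in
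CAT($-1$) spaces, which we neither use nor reprove. We get them from the next
lemma, a continuous version of the fact that long paths have large tree-depth
\cite{NO}.

\begin{Lem}\label{Lem:segment}
Let $\gamma:[0,1]\to Y$ be a continuous path in a metric tree and let $N\ge1$.
Then there are $s_1,\dots,s_N\in[0,1]$, with $|s_i-s_j|\ge4^{-N}$ for $i\ne j$,
such that all the points $\gamma(s_i)$ lie on one geodesic segment.
\end{Lem}

\begin{proof}
Fix $o\in Y$ and put $I_1=[0,1]$. Given the closed interval $I_i$, choose
$s_i\in I_i$ minimizing $\dist(o,\gamma(s))$ over $s\in I_i$, and let $I_{i+1}$
be the first or the last quarter of $I_i$, whichever is farther from $s_i$.
Then $I_i$ has length $4^{1-i}$, and $|s_i-s_j|\ge4^{-i}$ for $j>i$.

For $i\le N$, the path connected set $\gamma(I_i)$ contains the segment between
$\gamma(s_i)$ and $\gamma(s_N)$. So it contains the center of the tripod
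spanned by these two points and $o$. By the choice of $s_i$, this center is
$\gamma(s_i)$ itself. Thus $\gamma(s_i)$ lies on the segment from $o$ to
$\gamma(s_N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:circle}]
Fix an integer $N>(12l^2+1)^{m+1}$, and suppose that $f$ is an
$(l,a)$-quasi-isometric map of a circle of radius $r$ to $Y\times\R^m$. For
$s\in[0,1]$ let $z(s)$ be the point of the circle with polar angle $s$, and
write $f(z(s))=(g(s),u(s))$.

Subdivide $[0,1]$ into finitely many intervals corresponding to arcs of length
at most 1. Let $\gamma$ be the path in $Y$ that agrees with $g$ at the
subdivision points and is geodesic between them. Then
$\dist(\gamma(s),g(s))\le2(l+a)$ for all $s$. Take $s_1,\dots,s_N$ from
Lemma~\ref{Lem:segment}, and put $z_i=z(s_i)$ and $w_i=(\gamma(s_i),u(s_i))$.
The points $w_i$ lie in the product of a segment and $\R^m$, so we may regard
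them as points of $\R^{m+1}$.

For $i\ne j$, hyperbolic trigonometry gives
$$\sinh\frac{\dist(z_i,z_j)}2=\sinh r\,\sin\frac{|s_i-s_j|}2
  \ge\sinh r\,\sin\frac{4^{-N}}2 .$$
Each $w_i$ is within $2(l+a)$ of $f(z_i)$. So there is $r_0$, depending only on
$l,a,N$, such that for $r\ge r_0$ and $i\ne j$ we have
$$r\le\dist(z_i,z_j)\le2r
  \qquad\text{and}\qquad
  \frac r{2l}\le|w_i-w_j|\le3lr .$$
The open balls of radius $\frac r{4l}$ about the $w_i$ in $\R^{m+1}$ are then
disjoint and lie in the ball of radius $3lr+\frac r{4l}$ about $w_1$. Comparing
volumes gives $N\le(12l^2+1)^{m+1}$, contrary to the choice of $N$.
\end{proof}

\end{document}
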